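# One more derivative in the higher order boundary Harnack inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Silva and Savin proved that the quotient $v/u$ of two harmonic functions vanishing on the boundary of a $C^{k,\alpha}$ domain is $C^{k,\alpha}$. We show that $v/u=W\circ\Phi$ with $W\in C^{k+1,\alpha}$, where $\Phi$ is a $C^{k,\alpha}$ flattening of the boundary that does not depend on $v$. The result also holds for $k=0$: in a Reifenberg flat domain, whose boundary may be fractal, all quotients are $C^{1,\alpha}$ up to the boundary in a single bi-Hölder chart. The exponents are optimal in dimension $n\ge3$.

## 1. Introduction

Let $L=\operatorname{div}(A\nabla\,\cdot)$ in $\mathbb R^n$, $n\ge2$, with $A$ symmetric and uniformly elliptic. A *solution* is a continuous weak solution of $Lv=0$. Let $u>0$ and $v$ be solutions in $\Omega\cap B_1$ that vanish continuously on $\partial\Omega\cap B_1$, with $u(e_n/2)=1$.

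### Known results

For $k\ge1$ and $\partial\Omega\in C^{k,\alpha}$, De Silva and Savin [DS] proved
$$\|v/u\|_{C^{k,\alpha}(\Omega\cap B_{1/2})}\le C\|v\|_{L^\infty}.\tag{1}$$
Terracini, Tortone and Vita [TTV] obtained (1) for $A\in C^{k-1,\alpha}$, with right-hand sides, from the degenerate equation satisfied by $v/u$. Jeon and Vita [JV] proved $v/u\in C^k$ under Dini conditions. Dong, Jeon and Vita [DJV] did so under Dini mean oscillation conditions. Vita [V] recently proved $C^{k,\alpha}$ estimates across singular nodal sets. All these results stop at the order of regularity of $u$ itself.

In Lipschitz, Reifenberg flat and NTA domains, $v/u$ is Hölder continuous [CFMS, JK, KT]. I know of no higher order estimate valid in all sufficiently Reifenberg flat domains, or even in all $C^1$ domains, when $n\ge3$.

### New results

The exponent in (1) cannot be raised in Euclidean coordinates (see Section 6). We show that the obstruction is the same for every $v$, and that one change of variables removes it.

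A domain $\Omega$ is *$(\delta,R)$-flat* (Reifenberg flat) if for all $p\in\partial\Omega$ and $0<r\le R$ there is a unit vector $\nu=\nu(p,r)$ with
$$B_r(p)\cap\{(x-p)\cdot\nu>\delta r\}\subset\Omega\cap B_r(p)\subset\{(x-p)\cdot\nu>-\delta r\}.$$
Fix $\alpha\in(0,1)$. We use the following hypotheses.

* **(H$_k$), $k\ge1$.** $\Omega=\{x_n>g(x')\}$ with $g(0)=0$ and $\|g\|_{C^{k,\alpha}}\le1$. Also $A\ge\Lambda^{-1}I$ and $\|A\|_{C^{k-1,\alpha}}\le\Lambda$.
* **(H$_0$).** $\Omega$ is $(\delta_*,1)$-flat, $0\in\partial\Omega$ and $\nu(0,1)=e_n$. The matrix $A$ is measurable with $|A-I|\le\delta_*$. Here $\delta_*=\delta_*(n,\alpha)>0$ is small.

**Theorem 1.** *Let $k\ge0$, assume (H$_k$), and let $u$ be as above. There are constants $r_0,C>0$ depending only on $n,k,\alpha,\Lambda$, a number $\lambda\in[C^{-1},C]$, and solutions $v_1,\dots,v_{n-1}$ in $\Omega\cap B_{3r_0}$ vanishing on $\partial\Omega\cap B_{3r_0}$, such that*
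$$\Phi=\Big(\frac{v_1}u,\dots,\frac{v_{n-1}}u,\ \lambda u\Big)$$
*has the following properties.*

1. *$\Phi$ is a homeomorphism from a set $U$, with $\overline\Omega\cap B_{r_0}\subset U\subset\overline\Omega\cap B_{2r_0}$, onto the closed half ball $\overline{B_1^+}$. Both $\Phi$ and $\Phi^{-1}$ have $C^{k,\alpha}$ norm at most $C$.*
2. *Every solution $v$ in $\Omega\cap B_1$ vanishing continuously on $\partial\Omega\cap B_1$ satisfies*
$$\Big\|\frac vu\circ\Phi^{-1}\Big\|_{C^{k+1,\alpha}(\overline{B_1^+})}\le C\|v\|_{L^\infty(\Omega\cap B_1)}.\tag{2}$$

For $k\ge1$ and $L=\Delta$, the hypotheses are exactly those of [DS, Theorem 1.1]. The conclusion contains (1), by composition and covering, and has one more derivative. We use (1) in the proof to obtain the regularity of $\Phi$.

For $k=0$, the theorem covers Lipschitz domains with small constant and flat snowflakes. After a linear change of variables and a dilation, it also covers all $C^1$ domains with continuous coefficients. More generally, if $\partial\Omega\in C^k$ and $A\in C^{k-1}$, with no Dini condition, then for each $\beta<1$ the theorem gives a chart in which all quotients are $C^{k,\beta}$.

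Here are two consequences. The second is a statement in Euclidean coordinates.

**Corollary 2.** *Let $L=\Delta$. Let $\Omega$ be a bounded $C^{k,\alpha}$ domain if $k\ge1$, or a bounded $(\delta_*,R)$-flat domain if $k=0$. Then $\partial\Omega$ has a unique $C^{k+1,\alpha}$ differentiable structure in which all locally defined quotients $v/u$ are $C^{k+1,\alpha}$ and, near each point, some $n-1$ of them form a chart. In particular, the Martin kernel is $C^{k+1,\alpha}$ in its boundary variable for this structure.*

**Corollary 3.** *Let $k\ge1$ in Theorem 1, and let $f_1,\dots,f_n$ be bounded solutions in $\Omega\cap B_1$ vanishing on $\partial\Omega\cap B_1$. Then*
$$\left\|\frac{\det(\nabla f_1,\dots,\nabla f_n)}{\det(\nabla v_1,\dots,\nabla v_{n-1},\nabla u)}\right\|_{C^{k,\alpha}(\Omega\cap B_{r_0})}\le C\prod_j\|f_j\|_{L^\infty}.$$

The entries of these determinants are in general only $C^{k-1,\alpha}$, and the denominator vanishes to order $n-1$ on $\partial\Omega$.

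For $n=2$ and $L=\Delta$, a conformal map makes all quotients analytic. In higher dimensions Theorem 1 is optimal.

**Theorem 4.** *Let $n\ge3$ and $L=\Delta$.*

*(a) For $k\ge1$ there is a $C^{k,\alpha}$ domain such that no $C^1$ chart of $\partial\Omega$ near $0$ makes all quotients $C^{k+1,\beta}$, for any $\beta\in(\alpha,1]$.*

*(b) Suppose $2/(1+\alpha)<\theta<\alpha(1+\alpha)$, and let $\Omega$ be a wedge of opening $\pi/\theta$ with $0$ on its edge. Then no $C^{0,\alpha}$ homeomorphism from a neighbourhood of $0$ in $\partial\Omega$ onto an open subset of $\mathbb R^{n-1}$ makes all quotients $C^{1,\alpha}$.*

Every $\theta\in(1,2)$ satisfies the condition in (b) when $\alpha$ is close to $1$. So flatness cannot be dropped from (H$_0$), and $\delta_*$ must tend to $0$ as $\alpha\to1$.

### Method and credit

All quotients solve $\operatorname{div}(u^2A\nabla w)=0$, and so does $1/u$. Thus $\Phi$ is essentially a system of harmonic coordinates for this degenerate operator.

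The gain of regularity in harmonic coordinates is a classical idea for nondegenerate operators, in geometry [DK] and in homogenization [AL, OZ]. Our compactness iteration is modelled on [DS]. Renormalizing the chart by a matrix at each scale is an idea from the transformation theorems of Cheeger, Jiang and Naber [CN, CJN].

## 2. Compactness

Fix $u$. A *quotient in a ball $B$* is a function $v/u$, where $v$ is a solution in $\Omega\cap B$ vanishing continuously on $\partial\Omega\cap B$. Quotients form a vector space containing the constants. If $B\subset\Omega$, then $1/u$ is a quotient in $B$.

Besides standard elliptic theory [GT], we use the Carleson estimate and the boundary Harnack principle [CFMS, JK, K]. They apply because sufficiently flat domains are NTA [KT].

**(BH)** *There are $\delta_0,K,\gamma>0$, depending only on $n$, with the following property. Let $\Omega$ be $(\delta_0,r)$-flat, $p\in\partial\Omega$ and $|A-I|\le1/2$. Let $u>0$ and $v$ be solutions in $\Omega\cap B_r(p)$ vanishing continuously on $\partial\Omega\cap B_r(p)$. Then $w=v/u$ extends continuously to $\partial\Omega\cap B_r(p)$. With $p^*=p+\frac r2\nu(p,r)$, we have for $x\in\Omega\cap B_{r/K}(p)$*
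$$u(x)\le K\Big(\frac{|x-p|}r\Big)^\gamma u(p^*),\qquad |w(p)|+\frac{|w(x)-w(p)|}{(|x-p|/r)^\gamma}\le K\frac{\sup|v|}{u(p^*)}.$$

The definition of flatness also gives
$$|\nu(p,r)-\nu(q,R)|\le C\delta R/r\quad\text{if }B_r(p)\subset B_R(q).\tag{3}$$

We consider a boundary situation and an interior situation.

* **(B$_\delta$)** $\Omega$ is $(\delta,1/\delta)$-flat, $0\in\partial\Omega$, $\nu(0,2)=e_n$, and $|A-I|\le\delta$ in $B_{1/\delta}$. The function $u$ is a positive solution in $\Omega\cap B_{1/\delta}$ vanishing on $\partial\Omega\cap B_{1/\delta}$, with $u(e_n)=1$. Here we set $m=n-1$.
* **(I$_\delta$)** $B_1\subset\Omega$, $u$ is a solution in $B_1$, and $|A-I|\le\delta$, $|u-1|\le\delta$ in $B_1$. Here we set $m=n$.

Write $\pi x=(x_1,\dots,x_m)$. In case (I), let $\mathcal H$ be the space of harmonic functions in $B_1$. In case (B), let $\mathcal H$ be the space of smooth functions $H$ in $B_1$ that are even in $x_n$ and for which $x_nH$ is harmonic.

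In both cases $\mathcal H$ contains the affine functions of $\pi x$. Every $H\in\mathcal H$ has $\nabla H(0)\in\mathbb R^m\times\{0\}$ and satisfies
$$\|\nabla H\|_{L^\infty(B_{3/4})}\le C\|H\|_{L^\infty(B_1)},\qquad\|H\|_{C^2(B_{1/4})}\le C\|H\|_{L^\infty(B_{1/2})}.\tag{4}$$
In case (B) this follows by writing $H(x)=\int_0^1\partial_nV(x',sx_n)\,ds$ with $V=x_nH$.

**Lemma 5.** *Given $\varepsilon>0$, the following hold if $\delta$ is small, depending on $n$ and $\varepsilon$.*

*(a) Under (B$_\delta$), there are quotients $y=(y_1,\dots,y_{n-1})$ in $B_4$ with $y(0)=0$ and $|(y,u)(x)-x|\le\varepsilon$ on $\overline\Omega\cap B_2$.*

*(b) Under (B$_\delta$) or (I$_\delta$), for every quotient $w$ in $B_1$ with $|w|\le1$ there is $H\in\mathcal H$ with $|H|\le1$ and $|w-H|\le\varepsilon$ on $\overline\Omega\cap B_{3/4}$.*

*Proof.* Take any sequence of data with $\delta_j\to0$. It suffices to prove the conclusions along a subsequence. By the De Giorgi–Nash and Caccioppoli estimates, locally bounded sequences of solutions subconverge locally uniformly to harmonic functions. This proves (b) in case (I).

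In case (B), (3) shows that $\Omega_j$ converges locally to $\{x_n>0\}$. By Harnack's inequality, $u_j$ subconverges there to a positive harmonic function. By (BH), $u_j\le C_R\operatorname{dist}(\cdot,\partial\Omega_j)^\gamma$ in $\Omega_j\cap B_R$. So the limit vanishes on $\{x_n=0\}$, and therefore equals $x_n$. The same bound gives $\sup_{\overline\Omega_j\cap B_R}|u_j-x_n|\to0$.

For (b), the solutions $w_ju_j$ subconverge to a harmonic function $V$ in $B_1^+$ with $|V|\le x_n$. By odd reflection, $H=V/x_n\in\mathcal H$ and $|H|\le1$. We have $w_j\to H$ locally uniformly in $B_1^+$. By (BH) with $r=1/8$,
$$|w_j(x)-w_j(p)|\le C|x-p|^\gamma\qquad\text{for }p\in\partial\Omega_j\cap B_{7/8}.$$
Fix a small $h>0$. For large $j$, this gives $|w_j(x)-w_j(x+2he_n)|\le Ch^\gamma$ whenever $x\in\overline\Omega_j\cap B_{3/4}$ and $x_n\le h$. Letting $j\to\infty$ and then $h\to0$, we get $\sup_{\overline\Omega_j\cap B_{3/4}}|w_j-H|\to0$.

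For (a), let $v_{i,j}$ be the solution in $\Omega_j\cap B_4$ with boundary values $x_iu_j$. All boundary points are regular, since the complement has positive density at each of them. The maximum principle gives $|v_{i,j}|\le4u_j$. A subsequential limit $V$ is harmonic in $B_4^+$ and satisfies $|V|\le4x_n$. By the boundary continuity estimate [GT, Theorem 8.27], it takes the values $x_ix_n$ on the hemisphere. Hence $V=x_ix_n$. As in (b), $v_{i,j}/u_j-x_i\to0$ uniformly on $\overline\Omega_j\cap B_3$. Subtracting the value at $0$ gives $y_i$. ∎

## 3. Iteration at a point

**Proposition 6.** *Let $0<\eta\le1/5$. There are $\rho\in(0,1/8]$, $\sigma_0\in(0,\rho/4]$ and $C$, depending only on $n,\eta$, such that for each $\sigma\in(0,\sigma_0]$ there is $\delta(\sigma)>0$ with the following property.*

*Assume (B$_\delta$) or (I$_\delta$) with $\delta\le\delta(\sigma)$. Let $Y$ be a vector of $m$ quotients in $B_1$ with $Y(0)=0$ and $|Y-\pi x|\le\sigma$ on $\overline\Omega\cap B_1$. Put $\Psi=(Y,u)$ in case (B) and $\Psi=Y$ in case (I).*

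*(i) For each $r=\rho^j$, $j\ge0$, there are an orthogonal matrix $O_r$ and a matrix $D_r$ with $|D_r^{\pm1}|\le r^{-\eta}$ and*
$$|r^{-1}D_r\Psi(rO_r\xi)-\xi|\le2\sigma\quad\text{whenever }rO_r\xi\in\overline\Omega\cap B_r.$$
*In case (B), $O_re_n=\nu(0,2r)$ and $D_r=\operatorname{diag}(T_r,\mu_r^{-1})$, with $T_r\in GL(n-1)$ and $\mu_r>0$.*

*(ii) $C^{-1}|x|^{1+\eta}\le|\Psi(x)|\le C|x|^{1-\eta}$ on $\overline\Omega\cap B_1$.*

*(iii) For each quotient $w$ in $B_1$ with $|w|\le1$ there is $a\in\mathbb R^m$, $|a|\le C$, with*
$$|w(x)-w(0)-a\cdot Y(x)|\le C|x|^{2-3\eta}\quad\text{on }\overline\Omega\cap B_1.$$
*If $w$ is only a quotient in $B_{\rho^i}$, the same holds in that ball, with $C$ depending also on $i$.*

*Proof.* We choose $\rho$ and then $\sigma_0$. Given $\sigma$, we choose $\varepsilon$ and then $\delta\le\varepsilon$ so that Lemma 5 applies.

**One step.** In this step $C$ depends only on $n$. Lemma 5(b) gives $H\in\mathcal H^m$ with $|H|\le C$ and $|Y-H|\le C\varepsilon$ on $\overline\Omega\cap B_{3/4}$. Hence $|H-\pi x|\le\sigma+C\varepsilon$ on that set.

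In case (B), each point of $B_{1/2}$, or its mirror image in $\{x_n=0\}$, lies within $3\delta$ of that set. So in both cases (4) gives $|H-\pi x|\le2\sigma$ on $B_{1/2}$ when $\varepsilon$ is small.

Apply (4) to $H-\pi x$, and note that $|H(0)|\le C\varepsilon$. We obtain an $m\times m$ matrix $M$ with
$$|M-I|\le C\sigma,\qquad|Y-M\pi x|\le C\sigma\rho^2+C\varepsilon\quad\text{on }\overline\Omega\cap B_\rho.$$
Similarly, if $w$ is a quotient with $w(0)=0$ and $|w|\le1$, there is $b\in\mathbb R^m$ with $|b|\le C$ and $|w-b\cdot\pi x|\le C\rho^2+C\varepsilon$ on $\overline\Omega\cap B_\rho$. Replacing $\pi x$ by $Y$ adds an error of at most $C\sigma$.

Choose $\rho$ with $C\rho^\eta\le1/8$. Then choose $\sigma_0\ll\rho^2$ and $\varepsilon\ll\sigma\rho^2$. With $S=M^{-1}$ we get
$$|S^{\pm1}|\le\rho^{-\eta},\qquad|SY-\pi x|\le\frac{\sigma\rho}2,\qquad|w-b\cdot Y|\le\rho^{2-\eta}\quad\text{on }\overline\Omega\cap B_\rho.\tag{5}$$

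**Rescaling.** In case (I), let $O=I$. In case (B), use (3) to choose a rotation $O$ with $Oe_n=\nu(0,2\rho)$ and $|O-I|\le C\delta/\rho\le\sigma/2$. The substitution $x=\rho O\xi$ preserves (I$_\delta$). It preserves (B$_\delta$) once $u$ is renormalized. By (5), the functions
$$\rho^{-1}SY(\rho O\xi)\qquad\text{and}\qquad\rho^{\eta-2}(w-b\cdot Y)(\rho O\xi)$$
satisfy the same hypotheses as $Y$ and $w$.

We can therefore iterate, starting from $O_1=I$, $T_1=I$ and $a_1=0$. For $r=\rho^j$ we obtain matrices $O_r,T_r$, independent of $w$, and vectors $a_r$, such that for $rO_r\xi\in\overline\Omega\cap B_r$
$$|T_r^{\pm1}|\le r^{-\eta},\qquad|r^{-1}T_rY(rO_r\xi)-\pi\xi|\le\sigma,\qquad|(w-a_r\cdot Y)(rO_r\xi)|\le r^{2-\eta}.\tag{6}$$
Here $a_{\rho r}=a_r+r^{1-\eta}T_r^{\mathsf T}b_r$ with $|b_r|\le C$.

**Proof of (i).** In case (I), take $D_r=T_r$. In case (B), set $\mu_r=u(rO_re_n)/r$. Lemma 5(a) at scale $r$ gives
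$$\Big|\frac{u(rO_r\xi)}{r\mu_r}-\xi_n\Big|\le\varepsilon\le\sigma.$$
Evaluating at the point $rO_r\xi=\rho rO_{\rho r}e_n$ gives $|\mu_{\rho r}/\mu_r-1|\le C\varepsilon/\rho$. Since $\mu_1=1$, it follows that $\mu_r^{\pm1}\le r^{-\eta}$ when $\varepsilon$ is small. Together with (6), this proves (i).

**Proof of (ii).** If $\rho r\le|x|<r$, then (i) and $\sigma\le\rho/4$ give $|x|/2\le|D_r\Psi(x)|\le3|x|/2$. Now use $|D_r^{\pm1}|\le r^{-\eta}$.

**Proof of (iii).** Replacing $w$ by $(w-w(0))/2$, we may assume $w(0)=0$. We have $|a_{\rho r}-a_r|\le Cr^{1-2\eta}$. So $a_r$ converges to some $a$, with $|a-a_r|\le Cr^{1-2\eta}$. By (6) and (ii), on $\overline\Omega\cap B_r$,
$$|w-a\cdot Y|\le r^{2-\eta}+Cr^{1-2\eta}r^{1-\eta}\le Cr^{2-3\eta}.$$
For the last assertion, start the iteration for $w$ at scale $\rho^i$. ∎

## 4. Construction of the chart, and the case $k=0$

### Normalization

Let $\delta>0$ be small. Under (H$_0$) with $\delta_*=\delta$, a dilation and a rotation bring us to (B$_\delta$). Under (H$_k$) with $k\ge1$, we first make $A(0)=I$ by a linear map, and then dilate and rotate. In that case we also arrange that $\partial\Omega\cap B_4$ is a graph tangent to $\{x_n=0\}$ at $0$, and that its $C^{k,\alpha}$ norm and $\|A\|_{C^{k-1,\alpha}(B_4)}$ are bounded independently of $\delta$.

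By Harnack's inequality, the factor needed to renormalize $u$ is bounded above and below. By (BH) and Harnack's inequality, $|v/u|\le C\|v\|_{L^\infty}$ on $\Omega\cap B_2$ in the new variables.

So it suffices to work under (B$_\delta$) with a quotient $w$ in $B_2$ satisfying $|w|\le1$. Let $\Phi=(y,u)$ be given by Lemma 5(a). Then $|\Phi(x)-x|\le\varepsilon$ on $\overline\Omega\cap B_2$.

Take $\eta=(1-\alpha)/5$, so that
$$1-\eta\ge\alpha,\qquad\frac1{1+\eta}\ge\alpha,\qquad\frac{2-3\eta}{1+\eta}\ge1+\alpha.\tag{7}$$
With the constants of Proposition 6, set
$$\kappa=\frac\rho{64}\min\{\sigma_0,\delta(\sigma_0)\},\qquad\sigma=\frac{\kappa\sigma_0}8.$$
Finally, take $\varepsilon\le\min\{\sigma/4,1/100\}$ and then $\delta$ sufficiently small.

Let $E=\overline\Omega\cap B_{1/4}$. We claim that
$$C^{-1}|x-\tilde x|^{1+\eta}\le|\Phi(x)-\Phi(\tilde x)|\le C|x-\tilde x|^{1-\eta}\qquad(x,\tilde x\in E),\tag{8}$$
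$$\inf_{\ell\text{ affine}}\ \sup_{E\cap B_s(x)}|w-\ell\circ\Phi|\le Cs^{2-3\eta}\qquad(x\in E,\ s>0).\tag{9}$$

### Step 1: boundary points

Let $p\in\partial\Omega\cap B_1$. By (3), $|\nu(p,2)-e_n|\le C\delta$. So (B$_\delta$) holds with origin $p$, after a rotation within $C\delta$ of the identity and multiplication of $u$ by a factor in $[1/2,2]$. In these coordinates, $Y=y-y(p)$ is within $2\varepsilon+C\delta\le\sigma$ of $\pi$ on $\overline\Omega\cap B_1$.

For each $r=\rho^j$, Proposition 6 gives an orthogonal matrix $O$ with $Oe_n=\nu(p,2r)$ and a block diagonal matrix $D$ with $|D^{\pm1}|\le2r^{-\eta}$, such that
$$\widehat\Phi(\xi):=r^{-1}D\big(\Phi(p+rO\xi)-\Phi(p)\big)\quad\text{satisfies}\quad|\widehat\Phi(\xi)-\xi|\le2\sigma\tag{10}$$
whenever $p+rO\xi\in\overline\Omega\cap B_r(p)$. It also gives a vector $a_p$ such that the quotient $w_p=w-w(p)-a_p\cdot(y-y(p))$ satisfies
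$$|w_p(x)|\le C|x-p|^{2-3\eta}\quad\text{on }\overline\Omega\cap B_1(p).\tag{11}$$

Now fix $x\in E$. Let $p$ be a nearest boundary point, and let $d=|x-p|<1/4$. When proving (8), we write $s=|x-\tilde x|>0$.

### Step 2: the range $s\ge\kappa d$

Here $s+d\le2s/\kappa$, so (11) gives (9).

For (8), choose $r=\rho^j$ with $\rho r\le s+d<r$. Then $x,\tilde x\in B_r(p)$, and (10) gives
$$\big|OD(\Phi(\tilde x)-\Phi(x))-(\tilde x-x)\big|\le4\sigma r\le\frac{8\sigma s}{\kappa\rho}\le\frac s2.$$
Since $|D^{\pm1}|\le2s^{-\eta}$, (8) follows.

### Step 3: the range $s<\kappa d$

Choose $r=\rho^j$ with $\rho r\le2d<r$, and write $x=p+rO\xi_0$. Then $\rho/2\le|\xi_0|<1/2$.

The ball $B_{|\xi_0|}(\xi_0)$ corresponds to $B_d(x)\subset\Omega\cap B_r(p)$, so it lies in $\{\xi_n>-2\delta\}$. Hence
$$\tau:=\widehat\Phi_n(\xi_0)\ge\rho/2-2\delta-2\sigma\ge\rho/4.$$
For $z\in B_1$, define
$$P(z)=\frac{\widehat\Phi(\xi_0+\kappa z)-\widehat\Phi(\xi_0)}\kappa,\qquad\tilde u=1+\frac\kappa\tau P_n,\qquad Z=\Big(P_1,\dots,P_{n-1},\frac{P_n}{\tilde u}\Big).$$
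Since $D$ is block diagonal, $\tilde u$ is a positive multiple of $u(x+\kappa rOz)$, and $P_1,\dots,P_{n-1}$ are quotients. So is $Z_n=\frac\tau\kappa(1-1/\tilde u)$.

By (10), $|P-z|\le4\sigma/\kappa=\sigma_0/2$. In particular $|P|\le2$, and
$$|\tilde u-1|\le\frac{8\kappa}\rho\le\min\Big\{\delta(\sigma_0),\frac12\Big\},\qquad|Z-P|\le\frac{8\kappa}\rho|P|^2\le\frac{\sigma_0}2.\tag{12}$$
Thus Proposition 6, in case (I) and with parameter $\sigma_0$, applies to $Z$.

Since $|P|$ and $|Z|$ are comparable, part (ii) gives $C^{-1}|z|^{1+\eta}\le|P(z)|\le C|z|^{1-\eta}$. For $\tilde x=x+\kappa rOz$ we have
$$\Phi(\tilde x)-\Phi(x)=\kappa rD^{-1}P(z).$$
Together with $|D^{\pm1}|\le2r^{-\eta}$, this proves (8).

By (11), $|w_p|\le Cr^{2-3\eta}$ on $B_{\kappa r}(x)$. Part (iii) gives a vector $b$ with $|b|\le Cr^{2-3\eta}$ and
$$|w_p(\tilde x)-w_p(x)-b\cdot Z(z)|\le C(r|z|)^{2-3\eta}.$$
By (12), $|Z-P|\le C|z|^{2-2\eta}$, so the same bound holds with $P$ in place of $Z$. Since $P(z)$ is an affine function of $\Phi(\tilde x)$, this proves (9).

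### Step 4: conclusion

By (8), $\Phi$ is injective on $E$. It maps $\Omega\cap E$ into the open upper half space, and $\partial\Omega\cap E$ into its boundary.

The set $\Phi(\Omega\cap B_{1/4})\cap B^+_{1/8}$ is nonempty, and it is open by invariance of domain. It is relatively closed in $B_{1/8}^+$, because $|\Phi(x)-x|\le1/100$ and $u=0$ on $\partial\Omega$. So it equals $B_{1/8}^+$. By compactness, $\overline{B^+_{1/8}}\subset\Phi(E)$.

By (7) and (8), $\Phi$ and $\Phi^{-1}$ are $C^{0,\alpha}$. Let $W=w\circ\Phi^{-1}$ on $\overline{B^+_{1/8}}$. By (7)–(9), for every $X\in\overline{B^+_{1/8}}$ and $0<s\le1$, the function $W$ is within $Cs^{1+\alpha}$ of an affine function on $B_s(X)\cap\overline{B^+_{1/8}}$. Campanato's characterization of Hölder spaces gives
$$\|W\|_{C^{1,\alpha}(\overline{B^+_{1/8}})}\le C.$$

The set $U=\{x\in E:|\Phi(x)|\le1/16\}$ lies between $\overline\Omega\cap B_{1/20}$ and $\overline\Omega\cap B_{1/10}$. Multiplying $\Phi$ by $16$ and undoing the normalization proves Theorem 1 for $k=0$. ∎

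## 5. The case $k\ge1$

We write points of the half ball as $(y,t)$. Indices $a,b$ run from $1$ to $n$, indices $i,j$ run from $1$ to $n-1$, and repeated indices are summed.

**Lemma 7.** *Let $l\ge0$. Let $G\in C^{l,\alpha}(\overline{B_1^+})$ be symmetric and uniformly elliptic, with $G^{nn}\equiv1$ and $G^{in}=0$ on $\{t=0\}$. Suppose that $W\in C(\overline{B_1^+})\cap C^2(B_1^+)$ solves*
$$G^{ab}W_{ab}+\frac2tW_t=f\in C^{l,\alpha}(\overline{B_1^+}).$$
*Then for $r<1$,*
$$\|W\|_{C^{l+2,\alpha}(\overline{B_r^+})}\le C\big(\|W\|_{L^\infty}+\|f\|_{C^{l,\alpha}}\big),$$
*where $C$ depends only on $n,l,\alpha,r$, the ellipticity and $\|G\|_{C^{l,\alpha}}$.*

*Proof.* First let $l=0$. We use the classical fact that $\partial_t^2+\frac2t\partial_t$ is the radial Laplacian in $\mathbb R^3$. On the unit ball of $\mathbb R^{n-1}\times\mathbb R^3$, set $\widetilde W(y,z)=W(y,|z|)$ and $\tilde f(y,z)=f(y,|z|)$. For $z\ne0$ we have $\widetilde L\widetilde W=\tilde f$, where
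$$\widetilde L=G^{ij}(y,|z|)\,\partial_{y_i}\partial_{y_j}+2G^{in}(y,|z|)\,\frac z{|z|}\cdot\nabla_z\partial_{y_i}+\Delta_z.$$
This operator is uniformly elliptic, as one sees by splitting the $z$-part of a covector into radial and angular components.

Its coefficients are $C^{0,\alpha}$ across $\{z=0\}$. Indeed, $|G^{in}(y,|z|)|\le C|z|^\alpha$, and
$$|z|^\alpha\Big|\frac z{|z|}-\frac{z'}{|z'|}\Big|\le2|z|^\alpha\min\Big\{1,\frac{|z-z'|}{|z|}\Big\}\le2|z-z'|^\alpha.$$

By [GT, Theorem 6.13], there is $F\in C^{2,\alpha}_{\rm loc}$, continuous on the closed ball, with $\widetilde LF=\tilde f$ in the ball and $F=\widetilde W$ on the sphere. Since $\widetilde L|z|^{-1}=0$ for $z\neq0$, the maximum principle gives $|\widetilde W-F|\le h/|z|$ for every $h>0$. Thus $\widetilde W=F$, and the interior Schauder estimate gives the claim.

Now let $l\ge1$, and assume the result for $l-1$. We shrink the half ball slightly at each step. By induction, $W\in C^{l+1,\alpha}$. A tangential difference quotient $\partial_i^hW$ solves the same equation with right-hand side
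$$\partial_i^hf-(\partial_i^hG^{ab})\,W_{ab}(\cdot+he_i),$$
which is bounded in $C^{l-1,\alpha}$ uniformly in $h$. Hence $W_i\in C^{l+1,\alpha}$, and
$$W_{tt}+\frac2tW_t=f-G^{ij}W_{ij}-2G^{in}W_{it}=:\varphi\in C^{l,\alpha}.$$
Integrating $(t^2W_t)_t=t^2\varphi$ gives
$$\frac{W_t}t=\int_0^1s^2\varphi(y,st)\,ds\in C^{l,\alpha}.$$
So $W_{tt}\in C^{l,\alpha}$ as well, with the stated bound. ∎

*Proof of Theorem 1 for $k\ge1$.* We keep the normalization and the map $\Phi=(y,u)$ of Section 4.

**Regularity of $\Phi$.** By Schauder estimates, $\|u\|_{C^{k,\alpha}(\Omega\cap B_{3/2})}\le C$, with $C$ independent of $\varepsilon$ and $\delta$. Interpolating with $|u-x_n|\le\varepsilon$ gives $|\nabla u|\ge1/2$ on $\overline\Omega\cap B_1$ when $\varepsilon$ is small.

Under these bounds, [TTV, Theorem 1.2] (see [DS] for the Laplacian) states that every quotient $w$ in $B_2$ satisfies
$$\|w\|_{C^{k,\alpha}(\Omega\cap B_{1/2})}\le C\|uw\|_{L^2(\Omega\cap B_1)},\qquad A\nabla w\cdot\nabla u=0\ \text{ on }\partial\Omega\cap B_1.\tag{13}$$
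Apply this to each $y_i$ and interpolate again. For small $\varepsilon$ we get $|D\Phi-I|\le1/2$ on $E$. So the homeomorphism $\Phi$ is a $C^{k,\alpha}$ diffeomorphism, and $\Phi^{-1}$ is bounded in $C^{k,\alpha}(\overline{B^+_{1/8}})$.

**The equation in the chart.** For any solution $v$, whether or not it vanishes on the boundary, the field $u^2A\nabla(v/u)=uA\nabla v-vA\nabla u$ is divergence free. After changing variables, the functions $W=w\circ\Phi^{-1}$, $y_i$ and $1/t$ are therefore weak solutions in $B_{1/8}^+$ of
$$\partial_a(M^{ab}\partial_b\,\cdot\,)=0,\qquad M=\frac{u^2\,D\Phi\,A\,D\Phi^{\mathsf T}}{|\det D\Phi|}\circ\Phi^{-1}.$$
The equations for $y_i$ and $1/t$ say that $\partial_aM^{ai}=0$ and $\partial_aM^{an}=2M^{nn}/t$ in distributions. Consequently, for every $F\in C^2$,
$$\partial_a(M^{ab}F_b)=M^{nn}\Big(G^{ab}F_{ab}+\frac2tF_t\Big),\qquad G=\frac{D\Phi\,A\,D\Phi^{\mathsf T}}{A\nabla u\cdot\nabla u}\circ\Phi^{-1}.\tag{14}$$
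The matrix $G$ is uniformly elliptic and $C^{k-1,\alpha}$, and $G^{nn}=1$. By (13) applied to $y_i$, we have $G^{in}=0$ on $\{t=0\}$.

On any ball compactly contained in $B_{1/8}^+$, solve $G^{ab}F_{ab}+2F_t/t=0$ classically with boundary values $W$. By (14) and the weak maximum principle, $F=W$. So $W\in C^2(B_{1/8}^+)$, and
$$G^{ab}W_{ab}+\frac2tW_t=0.$$
Lemma 7 with $l=k-1$, rescaled, gives $\|W\|_{C^{k+1,\alpha}(\overline{B^+_{1/16}})}\le C$.

**Return to the original variables.** Undoing the normalization gives (2) and the bounds on $\Phi^{\pm1}$. It remains to arrange the stated inclusions for $U$, since the linear map making $A(0)=I$ may distort balls.

If $A(0)=I$, they follow as in Step 4. For general $A(0)$, Step 4 gives the inclusions for the balls of the norm $|A(0)^{-1/2}x|$. Accordingly, for $k\ge1$ the three balls $B_{r_0}$, $B_{2r_0}$, $B_{3r_0}$ in Theorem 1 and Corollary 3 are to be read in this norm. It is the Euclidean norm when $L=\Delta$, and it is equivalent to the Euclidean norm in general, with constants depending only on $n$ and $\Lambda$. ∎

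**Locality.** Suppose $w$ is a quotient only near a point $x_0\in\partial\Omega\cap B_{r_0}$. Then $w\circ\Phi^{-1}$ is still $C^{k+1,\alpha}$ near $\Phi(x_0)$. For $k\ge1$, apply Lemma 7 in a small half ball centred at $\Phi(x_0)$. For $k=0$, the last assertion of Proposition 6(iii) gives (11) near $x_0$. Steps 2 and 3 then give (9) for $x$ near $x_0$ and small $s$.

*Proof of Corollary 2.* Near each boundary point, rescale and apply Theorem 1 with $u$ a Green function. The restriction of $(v_1/u,\dots,v_{n-1}/u)$ to $\partial\Omega$ is a chart.

A quotient with a different positive denominator can be written $\tilde v/\tilde u=(\tilde v/u)/(\tilde u/u)$. By (BH), $\tilde u/u$ is locally bounded below. So, by locality, every quotient is $C^{k+1,\alpha}$ in each of these charts. In particular, the transition maps are $C^{k+1,\alpha}$.

Two structures with the stated properties have atlases made of quotients. These atlases are compatible, which gives uniqueness. Finally, the Martin kernel is the boundary value of a quotient of two Green functions. ∎

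*Proof of Corollary 3.* In the chart, $f_j=\lambda^{-1}tW^j$ with $W^j\in C^{k+1,\alpha}$. Also $v_i=\lambda^{-1}ty_i$ and $u=\lambda^{-1}t$. By the chain rule, the factor $\lambda^{-n}t^{n-1}\det D\Phi$ cancels, and the ratio equals
$$\det\big(\partial_{y_1}W^j,\dots,\partial_{y_{n-1}}W^j,\ W^j+t\,\partial_tW^j\big)_{j=1}^n\circ\Phi.$$
Theorem 1 bounds this function in $C^{k,\alpha}$. ∎

## 6. Optimality: proof of Theorem 4

Write $z=x_1+ix_2$.

**(a)** Let $s=k+\alpha$, and let $f(\zeta)=\zeta+\zeta^s$ for $\zeta=\xi+it$ with $t\ge0$. The map $z=f(\zeta)$ sends a small upper half disc conformally onto a domain $D$. It is a $C^{k,\alpha}$ diffeomorphism up to the boundary. So $\Omega=D\times\mathbb R^{n-2}$ is a $C^{k,\alpha}$ domain near $0$.

Take $u=t$. The functions $y=(\xi,x_3,\dots,x_n)$ are quotients, and they form a $C^1$ chart of $\partial\Omega$ near $0$. On the boundary, $x_1=\xi+\xi^s$ for $\xi>0$. So the quotient $\xi$ is no better than $C^{k,\alpha}$ in Euclidean coordinates, which shows that (1) is sharp.

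Define
$$q=\frac{|\zeta|^2}4+t\operatorname{Im}\zeta^s+\frac{\operatorname{Re}\zeta^{s+1}}{s+1}+\frac{s\,|\zeta|^{2s}}{2s+2}.$$
Direct computation gives
$$\begin{aligned}\Delta_\zeta(t|\zeta|^a)&=a(a+2)\,t|\zeta|^{a-2},\\ \Delta_\zeta(t^2\operatorname{Im}\zeta^s)&=2\operatorname{Im}\zeta^s+4st\operatorname{Re}\zeta^{s-1},\\ \Delta_\zeta(t\operatorname{Re}\zeta^{s+1})&=-2(s+1)\operatorname{Im}\zeta^s.\end{aligned}$$
Hence $\Delta_\zeta(tq)=2t|f'|^2$, that is, $\Delta_z(uq)=2u$. Therefore $w=x_3^2-q$ is a quotient. On $\partial\Omega\cap\{\xi>0\}$,
$$w=x_3^2-\frac{\xi^2}4-\frac{\xi^{s+1}}{s+1}-\frac{s\,\xi^{2s}}{2s+2}.$$
Since $2s>s+1=k+1+\alpha$, this is not a $C^{k+1,\beta}$ function of $y$ near $0$ for any $\beta>\alpha$.

Suppose some $C^1$ chart made both $y$ and $w$ of class $C^{k+1,\beta}$. In that chart $y$ has invertible differential. By the inverse function theorem, $w$ would be a $C^{k+1,\beta}$ function of $y$, a contradiction.

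**(b)** Let $\Omega=\{0<\arg z<\pi/\theta\}\times\mathbb R^{n-2}$ and $u=\operatorname{Im}z^\theta$. Since $\Delta(u|z|^2)=4(1+\theta)u$, the functions
$$\operatorname{Re}z^\theta,\qquad x_3,\qquad x_3^2-\frac{|z|^2}{2+2\theta}$$
are quotients. Suppose that their boundary values are $C^{1,\alpha}$ in a chart $X$ of $\partial\Omega$ with $X(0)=0$ and $|X(x)|\le C|x|^\alpha$.

Then $|z|^2$ is a nonnegative $C^{1,\alpha}$ function of $X$ that vanishes at $0$. So $|z|^2\le C|X|^{1+\alpha}$. On $\partial\Omega$ this gives
$$|\operatorname{Re}z^\theta|=|z|^\theta\le C|X|^{\theta(1+\alpha)/2}=o(|X|).$$
Hence the $C^{1,\alpha}$ function $\operatorname{Re}z^\theta$ has zero gradient at $X=0$, and
$$|z|^\theta\le C|X|^{1+\alpha}\le C|x|^{\alpha(1+\alpha)}\quad\text{on }\partial\Omega\text{ near }0.$$
Along the positive $x_1$-axis this contradicts $\theta<\alpha(1+\alpha)$. ∎
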